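# A Stone–von Neumann Theorem for Spin Network States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Hilbert space of spin network states is determined by the commutation relations and diffeomorphism covariance, with no assumption about a vacuum. Let $G$ be a compact connected semisimple Lie group and $M$ a closed semianalytic manifold of dimension at least three. Consider an irreducible representation of the Weyl relations between holonomies and fluxes, in which the fluxes have self-adjoint generators and every diffeomorphism isotopic to the identity is implemented by some unitary operator. We prove that it is the standard representation, defined by the uniform measure. More generally, factor representations are multiples of the standard one, and on noncompact manifolds the same holds locally. Earlier uniqueness theorems assume a cyclic diffeomorphism-invariant vector. Here its existence is the conclusion.

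## Introduction

The loop quantization of gravity proceeds in two stages. One first represents the holonomies along curves and the electric fluxes through surfaces on a 'kinematical' Hilbert space, and then one imposes the constraints. The customary choice at the first stage is $L^2(\overline{\mathcal A})$, formed with the uniform measure of Ashtekar and Lewandowski [2] and spanned by spin network states. In this space spin networks on different graphs are orthogonal. This underlies the group averaging by which Ashtekar, Lewandowski, Marolf, Mourão and Thiemann [3] solve the diffeomorphism constraint, as well as its extension to smooth spin networks by Baez and Sawin [4]. It therefore matters whether this Hilbert space is one option among many or is forced on us.

The study of this question began with work of Sahlmann, Thiemann, Okołów and Lewandowski [10, 12, 13] and led to two theorems. Lewandowski, Okołów, Sahlmann and Thiemann [9] proved that the holonomy-flux $*$-algebra has just one diffeomorphism-invariant state. Fleischhack [7] proved a counterpart for regular representations of a Weyl algebra, under a further condition on the action of the diffeomorphisms. Both theorems assume that there is a cyclic vector fixed by all diffeomorphisms.

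Dirac's method gives no reason to expect such a vector. It requires the diffeomorphisms to act on the kinematical Hilbert space, but looks for invariant states in a larger space of distributions. Varadarajan [15] accordingly proposed asking only for a unitary action, and for $G={\rm U}(1)$ and analytic diffeomorphisms he constructed a nonstandard representation with this property.

We prove that for semisimple $G$ this weaker requirement admits no new irreducible representation (Theorem 3). The operators implementing diffeomorphisms need not fix any vector, vary continuously, or even satisfy a group law. No separability or gauge invariance is assumed. Thus on a closed manifold every regular superselection sector except the standard one breaks diffeomorphism symmetry. We work in the semianalytic category of [9], since a smooth curve can cross a smooth surface infinitely often, and the usual definition of flux then fails.

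In Section 1 we describe the Weyl relations and use commutators to cut a flux down to a small set. In Section 2 we develop a substitute for the missing invariant vector: in a factor representation, every vector looks invariant when tested on fluxes in generic position. In Section 3 we find vectors on which the holonomies are distributed according to uniform measure. In Section 4 we show that all fluxes vanish on these vectors, by descending through fluxes supported on sets of each codimension. The uniqueness theorem follows in Section 5, and Section 6 gives examples showing what happens when hypotheses are dropped.

Several ideas are borrowed. The noncommutativity of fluxes was analyzed by Ashtekar, Corichi and Zapata [1]. Proposition 2 adapts a standard argument about factor states, going back to Powers [11]. The shear in Proposition 9 is the one used in [9]. Lanéry and Thiemann [8] earlier exploited the uncountability of the commutation relations, to rule out states of finite variance when $G=\mathbb R$.

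## 1. Holonomies and fluxes

Throughout, $G$ is a nontrivial compact connected semisimple Lie group with Lie algebra $\mathfrak g$, and $M$ is a manifold without boundary of dimension $n\ge3$, carrying the trivial $G$-bundle. Charts, submanifolds, diffeomorphisms and functions on $M$ are $C^m$ and semianalytic in the sense of [9], for a fixed finite $m\ge1$. This class contains the analytic functions, is closed under algebraic operations, composition and local inversion, and admits partitions of unity.

On compact boxes these functions are subanalytic. Call a bounded subanalytic set *negligible* if its interior is empty. We use the following standard facts about bounded subanalytic sets and functions [6].

- A subset of $\mathbb R$ is a finite union of points and intervals.
- The closure of a negligible set is negligible. A negligible subset of $\mathbb R^d\times\mathbb R$ has finite fibers off a negligible subset of $\mathbb R^d$.
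- A function is continuous off a negligible set, and the critical values of a $C^1$ map form a negligible set.
- A positive function on $(0,\epsilon)$ exceeds some power $t^a$ for small $t$.

A *cell* is a compact box in a coordinate subspace of some chart. A *zero set* is a compact set of the form $h^{-1}(0)$. Cells are zero sets, as are finite unions and intersections of zero sets. An *edge* is an oriented one-dimensional cell, and a *face* is a co-oriented hypersurface. Any finite set of edges can be subdivided to form a graph.

A point $A\in\overline{\mathcal A}$ assigns to each edge an element of $G$, with $A(e^{-1})=A(e)^{-1}$, and $A(e)=A(e_1)A(e_2)$ when $e$ is subdivided into $e_1$ followed by $e_2$. Let $\mathcal C$ be the algebra of *cylinder functions*, the continuous functions of finitely many $A(e)$. Under the uniform measure $\mu_0$ the edges of a graph have independent Haar-distributed holonomies. A *monomial* is a product of matrix elements of nontrivial irreducible representations, one for each edge of a possibly empty graph. Monomials span a uniformly dense subspace of $\mathcal C$, and each is a sum of monomials on any subdivision of its graph.

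A *germ* is a class of edges sharing an initial segment; it is *based* at their common source. For a face $S$, let $S^+$ and $S^-$ be the sets of germs based on $S$ that leave it to the positive and negative side. Given a compactly supported $f\colon S\to\mathfrak g$, let $\theta_{S,f}$ be the $G$-valued function on germs that equals $e^{\pm f(x)}$ on germs of $S^\pm$ based at $x$, and $1$ on all others. The *flux group* $\mathcal F$ is the group these functions generate under pointwise multiplication. The *support* of $\theta\in\mathcal F$ is the closure of the set of base points of germs where $\theta\ne1$.

Along a given edge there are only finitely many such germs. Hence $\mathcal F$ acts on $\overline{\mathcal A}$: subdivide each edge at their base points, and on the pieces put
$$(\theta A)(e)=\theta(e)\,A(e)\,\theta(e^{-1})^{-1}.$$
This action is faithful and preserves $\mathcal C$ and $\mu_0$. Up to a factor of $2$, the flow $t\mapsto\theta_{S,tf}$ is the one that defines the flux in [9].

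A *representation of the Weyl relations* on a Hilbert space $H\neq0$ consists of a unital $*$-representation $\pi$ of $\mathcal C$ and a unitary representation $W$ of $\mathcal F$ with
$$W(\theta)\pi(F)W(\theta)^*=\pi(F\circ\theta^{-1}).$$
It is *regular* if each $t\mapsto W(\theta_{S,tf})$ is strongly continuous. It is a *factor representation* if the von Neumann algebra generated by $\pi$ and $W$ has trivial center, as it does when the representation is irreducible.

For open $O\subseteq M$, let $\mathcal D(O)$ be the group generated by the diffeomorphisms that have the form $x+u(x)$ in some chart in $O$, with $u$ compactly supported and $x+tu(x)$ a diffeomorphism for $0\le t\le1$. A representation is *covariant* if for each $\phi\in\mathcal D(M)$ there is a unitary $U_\phi$ with
$$U_\phi W(\theta)U_\phi^*=W(\phi\theta).$$
We shall not need the corresponding condition on $\pi$. The *standard representation*, by multiplication and translation on $L^2(\overline{\mathcal A},\mu_0)$, is regular and covariant.

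Given a set $b$ of germs, let $\theta|_b$ equal $\theta$ on $b$ and $1$ elsewhere. For $g\in G$, let $g_b$ equal $g$ on $b$ and $1$ elsewhere, and put $G_b=\{g_b:g\in G\}$. For $K\subseteq M$, we write $\theta|_K$ for the restriction to germs based in $K$, and $S^\pm_K$ for the germs of $S^\pm$ based in $K$. Restriction is a homomorphism.

A real function $u$ on germs is a *weight* if, for every $X\in\mathfrak g$, the one-parameter group $e^{tuX}$ lies in $\mathcal F$ and is strongly continuous in every regular representation of $\mathcal F$. Weights form a vector space. A set $b$ is a *block* if its indicator $1_b$ is a weight. In that case $g\mapsto W(g_b)$ is strongly continuous, as one sees using coordinates of the second kind on $G$.

**Proposition 1.**

*(a) If $f$ is real and compactly supported on a face $S$, then $f1_{S^+}$ is a weight. The group $\mathcal F$ is generated by the* elementary *elements $\exp(f1_{S^+}X)$, which may be taken to have arbitrarily small support.*

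*(b) If $u$ is a weight and $b$ is a block, then $u1_b$ is a weight. Thus finite unions, intersections and differences of blocks are blocks, and $\eta|_b\in\mathcal F$ for all $\eta\in\mathcal F$.*

*(c) If $K\subseteq S$ is a zero set, then $S^\pm_K$ are blocks. Every single germ is a block, and $\eta|_K\in\mathcal F$ for all $\eta\in\mathcal F$ and all zero sets $K\subseteq M$.*

**Proof:** Put $X$ in a Cartan subalgebra $\mathfrak t$. A Coxeter element of the Weyl group fixes no nonzero vector of $\mathfrak t$, so $X={\rm Ad}_wY-Y$ for some $Y\in\mathfrak t$ and some $w\in G$ normalizing $\mathfrak t$. Writing $[g,h]=ghg^{-1}h^{-1}$, we obtain
$$[\,w_b,\ e^{tuY}]=e^{tu1_bX}.\tag{1}$$
This proves the first statement of (b). Note that $w_b$ may be replaced in (1) by any function agreeing with it wherever $u\ne0$.

For (a), the vectors $(X,-X)$ generate the Lie algebra $\mathfrak g\oplus\mathfrak g$, so their exponentials generate $G\times G$. Using smearing functions constant on ${\rm supp}\,f$, we find an element of $\mathcal F$ that equals $w$ on $S^+$ and $1$ on $S^-$ over ${\rm supp}\,f$. Now (1), applied to the weight $f(1_{S^+}-1_{S^-})$, shows that $f1_{S^+}$ is a weight. Reversing the co-orientation gives the same for $S^-$.

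For $\mathfrak g$-valued $f$ we have $\theta_{S,f}=(\theta_{S,f/r})^r$. When $r$ is large, coordinates of the second kind factor $\theta_{S,f/r}$ into elementary elements on the two sides of $S$. A partition of unity makes their supports small. The rest of (b) follows.

For (c), we may assume by (b) that $K$ lies in a chart $(x,z)$ where $S=\{z=0\}$, the positive side is $z>0$, and $K=\{h(x)=0\}$ with $h\ge0$ small. Let $S'=\{z=-h(x)\}$. Then $S^+\cap S'^+=S^+_K$. So a suitable elementary element on $S'$ equals $w$ on $S_K^+$ and $1$ on the rest of $S^+$. Apply (1) to $u=f1_{S^+}$ with $f=1$ on $K$.

A single germ is, in some chart, the positive $x_n$-axis at the origin. It consists of the germs at the origin that leave $\{x_n=0\}$ to the positive side and leave no other coordinate hyperplane, so it is a block. Finally, if $\eta$ is elementary with support in a cell $Q\subseteq S$, then $\eta|_K$ is its restriction to the block $S^+_{K\cap Q}$. ∎

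## 2. Generic position

The results of this section will be used twice, so we state them in a slightly more general setting. A *system* on an open set $O$ is a regular factor representation of the Weyl relations in which $\mathcal C$ is replaced by an $\mathcal F$-invariant unital $*$-subalgebra $\mathcal C'$, and in which $U_\phi$ exists for $\phi\in\mathcal D(O)$. Let $\mathfrak M$ be the factor it generates. A nonzero closed subspace invariant under both $\mathfrak M$ and $\mathfrak M'$ is the whole space.

Fix a system and a unit vector $\psi$, and put
$$\omega(\theta)=\langle\psi,W(\theta)\psi\rangle,\qquad \ell(\theta)=\|W(\theta)\psi-\psi\|.$$
Then $\ell$ is subadditive, $\ell(\theta^{-1})=\ell(\theta)$, and $\ell^2=2-2\,{\rm Re}\,\omega$.

Charts are taken inside $O$, with open boxes as images. We write $\theta+\mu$ and $b+\mu$ for translates in a chart. A $C^1$-small perturbation of the identity agrees near any compact set with an element of $\mathcal D(O)$. By composing these, the same holds for the translations and affine contractions used below. A statement holds for *generic* values of a parameter if it holds on a comeager set, so countably many such statements may be imposed at once.

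**Proposition 2.** *For each $\phi\in\mathcal D(O)$ there are countably many $F_j\in\mathcal C'$ and $\eta_j\in\mathcal F$ with the following property. If $\theta\in\mathcal F$ leaves each $F_j$ invariant and each $\theta^{-1}\eta_j^{-1}\theta\eta_j$ fixes $\psi$, then $\omega(\phi\theta)=\omega(\theta)$.*

**Proof:** Finite sums of operators $T\pi(F)W(\eta)$ with $T\in\mathfrak M'$ form a $*$-algebra with trivial commutant. By Kaplansky's density theorem it contains contractions $L_i$ with $L_i\psi\to U_\phi^*\psi$. Since $\|L_i\psi\|\to1$, we also have $L_i^*L_i\psi\to\psi$. Let $F_j,\eta_j$ be the elements occurring in the $L_i$. The hypothesis gives $W(\theta)L_i\psi=L_iW(\theta)\psi$, so
$$\omega(\phi\theta)=\lim\,\langle L_i\psi,W(\theta)L_i\psi\rangle=\lim\,\langle L_i^*L_i\psi,W(\theta)\psi\rangle=\omega(\theta).\qquad∎$$

The next estimate converts uniform continuity into vanishing.

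**Proposition 3.** *Suppose $\theta_1,\dots,\theta_N\in\mathcal F$ commute and $\ell(\prod_{a\in I}\theta_a)\le\delta$ for every $I\subseteq\{1,\dots,N\}$. Then for every positive integer $r$,*
$$\frac1N\sum_a\ell(\theta_a^r)^2\le16\delta+\frac{4r^2}N.$$

**Proof:** Use the spectral measure of $\psi$ to regard the $W(\theta_a)$ as random variables $u_a$ of modulus one, and put $\Sigma=\frac14\sum|u_a-1|^2$. Averaging over $I$ shows that $\prod_a\frac12(1+u_a)\psi$ is within $\delta$ of $\psi$. Hence
$$\mathbb E\,e^{-\Sigma}\ge\mathbb E\prod_a\bigl(1-\tfrac14|u_a-1|^2\bigr)\ge1-2\delta,$$
so $\Sigma>1$ with probability at most $4\delta$. The sum $\sum|u_a^r-1|^2$ is at most $4r^2$ when $\Sigma\le1$, and at most $4N$ always. ∎

We also need open sets that eventually avoid any given edge or face. For $i\geq2$ put
$$R_i=\{x\in\mathbb R^d:\ 0<x_1<1/i,\quad 0<x_{j+1}<x_j^{\,i}\ \text{ for } j<d\}.$$

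**Proposition 4.** *Each negligible $Z\subseteq\mathbb R^d$ is disjoint from $R_i$ for large $i$.*

**Proof:** For $d=1$ the set $Z$ is finite. For $d>1$, let $h(x')$ be the least positive element of $\{1\}\cup\{t:(x',t)\in Z\}$. It is defined and continuous off a compact negligible set $Z'\subseteq[0,1]^{d-1}$, which we take to contain $0$. The minimum of $h$ over points at distance at least $t$ from $Z'$ is positive and subanalytic in $t$, so it exceeds some $t^a$ for small $t$.

By induction $Z'$ misses some $R_j\subseteq\mathbb R^{d-1}$. If $i$ is large and $x'\in R_i$, the ball of radius $x_{d-1}/2$ about $x'$ lies in $R_j$. Therefore $h(x')\ge(x_{d-1}/2)^a>x_{d-1}^{\,i}$, as required. ∎

Call a sequence $\theta_i$ *central* if each $W(\eta)$ and each $\pi(F)$ commutes with $W(\theta_i)$ for large $i$. Its weak limit points then lie in the center of $\mathfrak M$, so they are scalars. In particular, if the $\theta_i$ fix a common nonzero vector, then $W(\theta_i)\to1$ strongly. By Proposition 4, any sequence with $\theta_i$ supported in the set $R_i$ of a chart is central.

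**Proposition 5.** *In a chart about the origin, let $N_i\subseteq\mathcal F$ be subgroups whose elements are supported in $R_i$. Suppose that for each $\theta\in\bigcup N_i$, the translate $\theta+\mu$ fixes $\psi$ for generic $\mu$ in a fixed small ball. Then some $N_i$ fixes a nonzero vector.*

**Proof:** If $\ell\le\frac12$ on $N_i$, the shortest vector in the closed convex hull of $W(N_i)\psi$ is nonzero and fixed. So suppose there are $\theta_i\in N_i$ with $\ell(\theta_i)>\frac12$ for all $i$. Choose $\mu$ so that every $\theta_i+\mu$ fixes $\psi$, and let $\phi$ be translation by $\mu$ near the origin. Then the central sequence $\theta_i$ eventually fixes $U_\phi^*\psi$. Thus $W(\theta_i)\to1$ strongly, a contradiction. ∎

Regularity concerns one flux at a time. The following argument extracts uniformity from it by considering uncountably many analytic curves.

**Proposition 6.** *In a chart, let $b$ be either a single germ, or the set of germs at a point that leave a coordinate hyperplane to the positive side. Then $G_{b+\mu}$ fixes $\psi$ for generic $\mu$.*

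**Proof:** The claim is local in $\mu$, so assume $b$ is based at the origin and $\mu$ is small. Choose $\nu_i\in R_i$. Along a fixed free ultrafilter, $W(g_{b+\nu_i})$ converges weakly to a scalar $\tau(g)$. Conjugating by a translation, so does $W(g_{b+x+\nu_i})$ for any $x$.

We claim that if $E$ is a finite set of small vectors, then for generic $\mu$
$$\omega(g_{b+E+\mu})=\tau(g)^{|E|}\quad\text{for all }g\in G.\tag{2}$$
Write $E=E'\sqcup\{p\}$ and let $\mu$ range near some $\mu_1$. For large $i$ there is a diffeomorphism equal to translation by $\nu_i$ on a fixed neighborhood of $p+\mu_1$, and to the identity on a fixed neighborhood of $E'+\mu_1$. Apply Proposition 2 to these diffeomorphisms. For generic $\mu$ the set $E+\mu$ misses the countably many supports and edges it provides, so
$$\omega(g_{b+E+\mu})=\omega(g_{b+E'+\mu}\,g_{b+p+\mu+\nu_i})\longrightarrow\tau(g)\,\omega(g_{b+E'+\mu}).$$
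Equation (2) follows by induction.

For $\alpha\in\{0,1\}^{\mathbb N}$ define a function analytic on $|s|<3$ by
$$y_\alpha(s)=\sum_{k\ge1}\alpha_k\,4^{-k}\prod_{j=1}^k(s-2^{-j}).$$
If $\alpha$ and $\beta$ first differ in place $k$, then on $[0,1]$ the difference $y_\alpha-y_\beta$ is $\pm4^{-k}\prod_{j\le k}(s-2^{-j})$ times a function within $\frac13$ of $1$. Hence, for a fixed small $\epsilon$, the arcs
$$\Gamma_\alpha=\{\epsilon(s,y_\alpha(s),0,\dots,0):0\le s\le1\}$$
and $\Gamma_\beta$ meet in exactly $k$ points. Since $y_\alpha(2^{-j})$ depends on only finitely many $\alpha_k$, all these intersections lie in one countable set $\Delta$. Since $n\ge3$, the arcs lie in $\Pi=\{x_n=0\}$.

There are blocks $c_\alpha$ with
$$c_\alpha\cap c_\beta=b+(\Gamma_\alpha\cap\Gamma_\beta)\qquad(\alpha\neq\beta).$$
If $b$ is of the second type, number the coordinates so that $b=\Pi^+_{\{0\}}$ and take $c_\alpha=\Pi^+_{\Gamma_\alpha}$. If $b$ is a single germ, make a linear change so that it is $t\mapsto(u(t),t)$ for $t\ge0$. In the coordinates $(x'-u(x_n),x_n)$ it becomes a vertical ray, while translations along $\Pi$ are unchanged. In these coordinates let $c_\alpha$ consist of the germs in $\Pi^+_{\Gamma_\alpha}$ that stay in the faces $\{x_2=\epsilon y_\alpha(x_1/\epsilon)\}$ and $\{x_j=0\}$, $2<j<n$. This is a block by Proposition 1, and a germ in two such blocks is vertical.

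Now take a generic $\mu$, so that (2) holds for all finite $E\subseteq\Delta\cup\{0\}$. For each $\alpha$ we have $\ell(g_{c_\alpha+\mu})\le\frac18$ for $g$ in some member of a countable neighborhood base at $1\in G$. Infinitely many $\alpha$ share one such neighborhood $V$, and among them are pairs agreeing in arbitrarily many initial places. For $g,h\in V$, the commutator of $g_{c_\alpha+\mu}$ and $h_{c_\beta+\mu}$ has $\ell\le\frac12$. So (2) gives
$$|\tau([g,h])^k-1|\le\tfrac12$$
for arbitrarily large $k$, whence $|\tau([g,h])|=1$.

By (2) with $E=\{0\}$, the condition $|\tau(g)|=1$ says that $\psi$ is an eigenvector of $W(g_{b+\mu})$. It therefore defines a closed subgroup of $G$. This subgroup contains
$$\lim_{r\to\infty}\,[e^{X/\sqrt r},e^{Y/\sqrt r}]^r=e^{[X,Y]}\tag{3}$$
for all $X,Y\in\mathfrak g$, so it is $G$. As $G$ has no nontrivial one-dimensional representation, $G_{b+\mu}$ fixes $\psi$. ∎

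## 3. Vectors without edges

Now let $(\pi,W)$ be a regular covariant factor representation on $H$. A *region* is a finite union of interiors of $n$-dimensional cells. For open $O$, let $\mathcal N(O)$ be the group generated by the $G_{\{e\}}$ for germs $e$ based in $O$. It is normal in $\mathcal F$. Let $H_O$ be its space of fixed vectors, which is thus $\mathcal F$-invariant, and let $p_O\in\mathfrak M$ be the projection onto $H_O$. The projections $p_O$ commute with one another, since the groups $G_{\{e\}}$ for distinct germs commute. In the standard representation, $H_O$ is spanned by the spin networks avoiding $O$.

If $F$ is a monomial, then
$$p_O\,\pi(F)\,p_O=0\quad\text{whenever an edge of $F$ meets }O.\tag{4}$$
Indeed, take a germ $e$ of that edge based at an interior point lying in $O$. The left side is unchanged if we replace $F$ by $F\circ g_{\{e\}}$. This inserts $g$, in a nontrivial irreducible representation, into the holonomy, and the average over $g$ vanishes.

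**Theorem 1.** *For every region $O$, the space $H_O$ is nonzero.*

**Proof:** Apply Propositions 5 and 6 with $N_i=\mathcal N(R_i)$. They give $H_{R_i}\ne0$ for some $i$. By translating a small box in $R_i$, we see that every point lies in a region $B$ with $H_B\ne0$. Since regions have compact closure, it remains to show that if $O$ and $B$ are regions with $H_O,H_B\ne0$, then $H_{O\cup B}\ne0$.

The closed span of $\pi(\mathcal C)H_B$ is invariant under $\mathfrak M$ and $\mathfrak M'$, so it equals $H$. Hence $\langle\xi,\pi(F)\xi'\rangle\ne0$ for some $\xi\in H_O$, $\xi'\in H_B$ and some monomial $F$. Subdividing, we may assume that the interior of each edge lies inside or outside $O$, and likewise for $B$.

By (4), no edge meets $O\cap B$. So $F=F_1F_2$, where the edges of $F_1$ avoid $O$ and those of $F_2$ avoid $B$. Then $\pi(\overline F_1)\xi\in H_O$ and $\pi(F_2)\xi'\in H_B$ are not orthogonal. Therefore $p_{O\cup B}=p_Op_B\ne0$. ∎

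Fix a region $O$, and let $\mathcal C'$ be the algebra of cylinder functions whose edges avoid $O$. By (4) and subdivision, the factor $p_O\mathfrak Mp_O$ is generated by the restrictions of $\pi(\mathcal C')$ and $W(\mathcal F)$ to $H_O$. The $U_\phi$ with $\phi\in\mathcal D(O)$ preserve $H_O$. Thus $H_O$ carries a system on $O$ in which every flux supported in $O$ commutes with $\pi(\mathcal C')$.

## 4. Vanishing of the fluxes

The action of $\mathcal F$ on $H_O$ plays the role of a background electric field. To show that it vanishes in $O$, we work throughout this section in the system just constructed, with $\psi$ an arbitrary unit vector of $H_O$.

**Proposition 7.** *Let $b_\lambda$ be pairwise disjoint blocks based in $O$, with $\lambda$ ranging over an open box. Suppose there is a nonzero vector fixed by $G_{b_\lambda}$ for generic $\lambda$. Then for every $\eta\in\mathcal F$ and every $\psi$, the element $\eta|_{b_\lambda}$ fixes $\psi$ for generic $\lambda$.*

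**Proof:** First let $\psi$ be the given vector, normalized, and let $\eta=e^{uX}$ be elementary. Suppose the groups $G_{b_{\lambda_a}}$ fix $\psi$ for distinct $\lambda_1,\dots,\lambda_N$. If $b$ is a union of some of these blocks, then $w_b$ fixes $\psi$, so (1) gives $\ell(e^{u1_bX/r})\le2\ell(e^{uY/r})$. By Proposition 3,
$$\frac1N\sum_a\ell(\eta|_{b_{\lambda_a}})^2\le32\,\ell(e^{uY/r})+\frac{4r^2}N.$$
The first term on the right tends to zero as $r\to\infty$. So for each $\epsilon>0$, only finitely many of the $\lambda$ for which $G_{b_\lambda}$ fixes $\psi$ can have $\ell(\eta|_{b_\lambda})>\epsilon$. This proves the claim for this $\psi$ and elementary $\eta$, and hence for all $\eta$.

The vectors for which the claim holds for all $\eta$ form a closed subspace. It is invariant under $\pi(\mathcal C')$ and the commutant. It is also invariant under $\mathcal F$, because $\zeta^{-1}(\eta|_b)\zeta=(\zeta^{-1}\eta\zeta)|_b$. Hence it is all of $H_O$. ∎

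Split the coordinates of a chart as $(x,y)\in\mathbb R^{n-k}\times\mathbb R^k$. For a zero set $K$ in the range of $x$, let $b(K,\lambda)$ be the set of germs based in $K\times\{\lambda\}$ that enter the open orthant $\{y_j>\lambda_j\text{ for all }j\}$. It is an intersection of $k$ blocks, hence a block.

**Proposition 8.** *Let $1\le k\le n$. For every chart, every $K$ and every $\psi$, the group $G_{b(K,\lambda)}$ fixes $\psi$ for generic $\lambda$.*

**Proof:** If $G_b$ and $G_{b'}$ fix a vector, then so does $G_{b\cap b'}$, since $G$ is its own commutator subgroup. Thus the case $k=n$ follows from Proposition 6. Let $k<n$ and assume the result for $k+1$. We may confine $\lambda$ to a compact box $J$.

We first claim that
$$\text{for each }\eta\in\mathcal F,\quad\eta|_{b(K,\lambda)}\text{ fixes }\psi\text{ for generic }\lambda.\tag{5}$$
We may assume that $\eta$ is elementary on a face $S$, with support in a cell of $S$ lying in the chart. The critical values of $y$ on this cell form a closed negligible set, so it suffices to consider $\lambda$ near a regular value $\lambda_0$. Split $\eta$ by a partition of unity and discard the factors whose supports miss $\{y=\lambda_0\}$. We may then assume that its support lies in a chart $(x',s,y)$ in which $S=\{s=0\}$ and the positive side is $s>0$.

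In this chart let $b'(s,\lambda)$ be the orthant blocks of codimension $k+1$ over a box containing the $x'$-projection of the support. By induction and the Kuratowski–Ulam theorem, there is a small $s$ such that $G_{b'(s,\lambda)}$ fixes $\psi$ for generic $\lambda$ near $\lambda_0$. Translating by $-s$, we get a nonzero vector fixed by $G_{b'(0,\lambda)}$ for generic $\lambda$. Since
$$\eta|_{b(K,\lambda)}=(\eta|_{K\times J})|_{b'(0,\lambda)},$$
Proposition 7 gives (5).

Next let $\Theta\colon M\to G$ be a function, regarded as a function on germs through their base points, and suppose that $\theta_\lambda=\Theta|_{b(K,\lambda)}$ lies in $\mathcal F$. Conjugation by $\Theta$ preserves $\mathcal F$, since it takes $\theta_{S,f}$ to $\theta_{S,{\rm Ad}_\Theta f}$. Moreover
$$\theta_\lambda^{-1}\eta^{-1}\theta_\lambda\eta=(\Theta^{-1}\eta^{-1}\Theta\eta)|_{b(K,\lambda)}.$$
So (5) and Proposition 2 show that for each $\phi\in\mathcal D(O)$,
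$$\ell(\phi\theta_\lambda)=\ell(\theta_\lambda)\quad\text{for generic }\lambda.\tag{6}$$
Both (5) and (6) hold for every zero set $K$.

Now choose a compact box $D\supseteq K$ of dimension $n-k$. Given $N$, let $\varphi_1,\dots,\varphi_N$ be homotheties taking $D$ onto disjoint boxes inside $D$. For $I\subseteq\{1,\dots,N\}$, choose a $C^1$-small function $h_I(x)\ge0$ with zero set $K_I=\bigcup_{a\in I}\varphi_aK$. Take diffeomorphisms which near $D\times J$ are given by
$$\phi_a(x,y)=(\varphi_ax,y),\qquad\phi_I(x,y)=(x,\,y_1-h_I(x),\,y_2,\dots,y_k).$$
Then
$$\phi_a\,b(K,\lambda)=b(\varphi_aK,\lambda),\qquad b(D,\lambda)\cap\phi_I\,b(D,\lambda)=b(K_I,\lambda).$$
Thus any subfamily of the $N$ copies of $b(K,\lambda)$ is cut out by just two copies of $b(D,\lambda)$.

We have introduced countably many diffeomorphisms. For generic $\lambda$, equation (6) holds for all of them, for the sets $K$ and $D$, and for a countable dense set of constant $\Theta$. By continuity it then holds for all constant $\Theta$. Fix such a $\lambda$, and put $g=e^{X/\sqrt r}$ and $h=e^{Y/\sqrt r}$. Taking the commutator of $g_{b(D,\lambda)}$ and $\phi_Ih_{b(D,\lambda)}$ gives
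$$\ell([g,h]_{b(K_I,\lambda)})\le\delta_r,\qquad\text{where }\ \delta_r=2\ell(g_{b(D,\lambda)})+2\ell(h_{b(D,\lambda)}).$$
This bound is independent of $N$ and $I$.

Apply Proposition 3 to the elements $[g,h]_{b(\varphi_aK,\lambda)}$. By (6) all $N$ terms in its sum are equal, so letting $N\to\infty$ gives
$$\ell\bigl(([g,h]^r)_{b(K,\lambda)}\bigr)^2\le16\delta_r.$$
As $r\to\infty$ we have $\delta_r\to0$. By (3), $(e^{[X,Y]})_{b(K,\lambda)}$ fixes $\psi$ for all $X,Y$. These elements generate $G_{b(K,\lambda)}$. ∎

We next allow nonconstant smearing functions. Take $k=1$, write the coordinates as $(x,z)$, and let $\theta_z(f,X)$ be the elementary element on the upper side of the hyperplane at height $z$, with smearing function $f(x)X$.

**Proposition 9.** *For every compactly supported $f$, every $X$, every zero set $K$ and every $\psi$, the element $\theta_z(f,X)|_{b(K,z)}$ fixes $\psi$ for generic $z$.*

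**Proof:** By (1) and Proposition 8 it suffices to treat $\theta_z(f,X)$ itself, for arbitrary $X$. We drop $X$ from the notation and confine $z$ to a compact interval $J$. Choose a compact box $D$ containing ${\rm supp}\,f$ in its interior, a compactly supported $q(x)$ equal to $x_1$ on $D$, and $c>0$ with $c\,|\partial_1f|<1$.

Since $n\ge3$, there is a second coordinate $x_2$. Contracting only this coordinate, we obtain $N$ copies $f_1,\dots,f_N$ of $f$ with disjoint supports in $D$. Each sum $f_I=\sum_{a\in I}f_a$ still satisfies $c\,|\partial_1f_I|<1$. Hence the shear
$$x_1\mapsto x_1+c\,\chi(z)f_I(x),$$
where $0\le\chi\le1$ is a cutoff equal to $1$ near $J$, lies in $\mathcal D(O)$. For $z\in J$ it pulls $q$ back to $q+cf_I$.

By (6), for generic $z$ and all $N,I,a,r$ we therefore have
$$\ell(\theta_z(f_I/r))\le2\,\ell(\theta_z(q/cr)),\qquad\ell(\theta_z(f_a))=\ell(\theta_z(f)).$$
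Proposition 3 with $N\to\infty$ gives $\ell(\theta_z(f))^2\le32\,\ell(\theta_z(q/cr))$, and the right side tends to zero as $r\to\infty$. ∎

It remains to remove the word 'generic'.

**Theorem 2.** *Every element of $\mathcal F$ supported in $O$ acts as the identity on $H_O$.*

**Proof:** For open $B\subseteq O$, let $N_k(B)$ be the normal subgroup of elements supported on a finite union of cells of codimension $k$ contained in $B$. Put $N_{n+1}(B)=\{1\}$. If $\theta$ is supported on $Q_1\cup\dots\cup Q_r$, then $(\theta|_{Q_1})^{-1}\theta$ is supported on $Q_2\cup\dots\cup Q_r$. Hence $N_k(B)$ is generated by the elements $\eta|_Q$, with $\eta$ elementary and $Q\subseteq B$ of codimension $k$. Both $Q$ and the support of $\eta$ may be taken arbitrarily small.

Every element supported in $O$ lies in $N_1(O)$. So it suffices to assume that $N_{k+1}(O)$ acts trivially and deduce the same for $N_k(O)$.

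Fix a chart and a generator $\theta=\eta|_Q$ near its origin, and let $\mu$ range over a fixed small ball. We claim that $\theta+\mu$ fixes $\psi$ for generic $\mu$.

First, this holds for a dense set of $\mu$. Let $p(x)$ parametrize the face of $\eta$ near its support. As the support is small, there is a vector $v$ pointing to the positive side such that $(x,z)\mapsto p(x)+\mu+zv$ parametrizes a chart containing the support of $\eta+\mu$. By Proposition 9, $\theta+\mu+zv$ fixes $\psi$ for arbitrarily small $z$.

Second, for each $\eta'\in\mathcal F$, the operator $W(\theta+\mu)$ commutes with $W(\eta')$ for $\mu$ outside a negligible set. To see this we may take $\eta'$ elementary, supported on a small cell $Q'$ of codimension one. If $Q'$ is far from the origin there is nothing to prove. Otherwise, the critical values of the map $Q\times Q'\to\mathbb R^n$ given by $(q,q')\mapsto q'-q$ form a negligible set. For all other $\mu$, the cells $Q+\mu$ and $Q'$ are transverse. The commutator of $\theta+\mu$ and $\eta'$ is supported on their intersection, so it lies in $N_{k+1}(O)$ and acts trivially.

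By the first observation we may choose $\mu_i\in R_i$ such that $\theta+\mu_i$ fixes $\psi$. By the second observation and Proposition 4 this sequence is central, so $W(\theta+\mu_i)\to1$ strongly. Conjugating, $W(\theta+\mu+\mu_i)\to1$ for each $\mu$. Now apply Proposition 2 to the translations by $\mu_i$. By the second observation its hypothesis holds for $\theta+\mu$ when $\mu$ is generic, and then
$$\omega(\theta+\mu)=\omega(\theta+\mu+\mu_i)\longrightarrow1.$$
This proves the claim, which extends at once to products of generators.

By Proposition 5, some $N_k(R_i)$ fixes a nonzero vector. Its fixed space is invariant under $\mathcal F$, under $\pi(\mathcal C')$ and under the commutant, so $N_k(R_i)$ acts trivially. Translating, every point of $O$ has a neighborhood $B$ such that $N_k(B)$ acts trivially. These groups generate $N_k(O)$. ∎

## 5. The kinematical Hilbert space

For a region $O$, let $\mathcal C_O$ be the algebra of cylinder functions whose edges have their interiors in $O$, and let $L^2_O$ be its closure in $L^2(\overline{\mathcal A},\mu_0)$. By the *observables of $O$* we mean $\mathcal C_O$ together with the elements of $\mathcal F$ supported in $O$. They act on $L^2_O$ by multiplication and translation.

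**Theorem 3.** *Let $G$ be compact, connected and semisimple, let $\dim M\ge3$, and let $(\pi,W)$ be a regular covariant factor representation of the Weyl relations on $H$.*

*(a) For every region $O$ there is a unitary $L^2_O\otimes H_O\to H$ under which the observables of $O$ act in the standard way on the first factor and trivially on the second.*

*(b) If $M$ is compact, then $(\pi,W)$ is a multiple of the standard representation. If it is also irreducible, it is unitarily equivalent to the standard representation.*

**Proof:** By (4), every $F\in\mathcal C_O$ satisfies
$$p_O\,\pi(F)\,p_O=\Bigl(\int F\,d\mu_0\Bigr)\,p_O.$$
Hence $F\otimes\xi\mapsto\pi(F)\xi$ extends to an isometry $L^2_O\otimes H_O\to H$. After subdivision, each monomial is the product of an element of $\mathcal C_O$ and a monomial whose edges avoid $O$, and the latter preserves $H_O$. So the range contains $\pi(\mathcal C)H_O$. By Theorem 1 and the factor property, this spans a dense subspace.

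The isometry clearly intertwines $\mathcal C_O$. If $\theta$ is supported in $O$, Theorem 2 gives
$$W(\theta)\pi(F)\xi=\pi(F\circ\theta^{-1})W(\theta)\xi=\pi(F\circ\theta^{-1})\xi.$$
This proves (a). If $M$ is compact then it is itself a region, and (b) follows. ∎

Suppose $M$ is compact, the representation is irreducible, and the $U_\phi$ implement diffeomorphisms on holonomies as well as fluxes. By Schur's lemma they agree with the standard operators up to phases. After adjusting these phases, the constant function $1$ is a cyclic diffeomorphism-invariant vector, as assumed in [7, 9].

Moreover, if $\phi$ moves the graph of a spin network, however slightly, then $U_\phi$ takes the corresponding state to an orthogonal one. So the diffeomorphism constraint has no infinitesimal generator in any such representation. The discontinuity that makes the group averaging of [3, 4] possible is a consequence of the commutation relations and covariance.

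## 6. Problems with weaker hypotheses

We close with examples showing that Theorem 3(b) fails without any one of:

1. covariance;
2. the factor property;
3. regularity;
4. compactness of $M$.

For the first, fix a germ $e$ and a nontrivial irreducible representation $\rho$ of $G$ on $V$. On $L^2(\overline{\mathcal A})\otimes V$, let cylinder functions act on the first factor, and let $\theta$ act by $W(\theta)\otimes\rho(\theta(e))$. This representation is regular. The vectors fixed by all $G_{\{e'\}}$ with $e'\ne e$ form the cyclic subspace $1\otimes V$, on which $G_{\{e\}}$ acts irreducibly. So the representation is irreducible and has no nonzero $\mathcal F$-fixed vector. With $\rho$ trivial, the same argument shows that the standard representation is irreducible.

For the second, take the direct sum of these representations over all germs $e$, with a fixed nontrivial $\rho$. Diffeomorphisms permute the summands, so the sum is covariant and regular. It has no nonzero $\mathcal F$-fixed vector.

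For the third, take $\ell^2$ of the $\mathcal F$-orbit of the trivial connection, in analogy with the flat vacuum of Dittrich and Geiller [5]. Diffeomorphisms preserve this orbit. Cylinder functions separate its points and $\mathcal F$ acts transitively, so the representation is irreducible. It is not the standard one, since the holonomies have joint eigenvectors.

For the fourth, let $M=\mathbb R^3$ and choose disjoint edges $e_i$ tending to infinity. Let $v\colon G\to{\rm U}(1)$ be continuous and nonconstant, and let $V_N$ be multiplication by $\prod_{i\le N}v(A(e_i))$. Keep $\pi$, and replace $W(\theta)$ and $U_\phi$ by their conjugates under $V_N$, which are independent of $N$ for large $N$. The result is regular, covariant and irreducible. For suitable $g\in G$, inserting $g$ at the initial germ of $e_i$ gives a central sequence whose expectation in the vector $1$ is a constant different from $1$. Hence no nonzero vector is fixed by $\mathcal F$.

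Our proof does not cover groups with a torus factor or manifolds of dimension two, both of which the theorem of [9] on invariant states allows. Nor does it constrain quantizations based on other variables, such as the Fock representations studied in [14].
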